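# Sorting by transpositions in 3n/5 moves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every permutation of n ≥ 7 symbols can be sorted with at most ⌊(3n+1)/5⌋ block transpositions. This lowers the leading constant 2/3, which had stood since 2001. It determines the new value TD(21) = 12 of the transposition diameter. It also derives the recent computer-assisted theorem TD(16) = 9 by hand from the values known for n ≤ 15.

## 1. Introduction

A *transposition*, or *move*, exchanges two adjacent blocks of a permutation. Let TD(n) be the largest number of moves needed to sort a permutation of n symbols. The following results were known.

- Bafna and Pevzner [1] proved TD(n) ≤ 3n/4.
- Eriksson, Eriksson, Karlander, Svensson and Wästlund [3] proved TD(n) ≤ ⌊(2n−2)/3⌋ for n ≥ 9; see also [4]. They determined TD(n) for n ≤ 15.
- Silva, Kowada, Rocco and Walter [6] proved TD(16) = 9 by a computation with a 92 GB certificate. They deduced TD(19) = 11 and lowered the bound of [3] by one for n ≡ 1 (mod 3), n ≥ 16. To my knowledge these are the best previous upper bounds.
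- The reverse permutation needs exactly ⌊n/2⌋+1 moves for n ≥ 3 [5]. Elias and Hartman [2] proved TD(n) ≥ (n+3)/2 for odd n ≥ 13.

**Theorem 1.** *For every n ≥ 7,*
$$TD(n)\le\left\lfloor\frac{3n+1}{5}\right\rfloor .$$

Combining this with the lower bounds above gives the following.

**Corollary 2.** *TD(16) = 9, TD(19) = 11 and TD(21) = 12.*

The last value is new. The bound is attained for 7 ≤ n ≤ 17 and for n = 19, 21. It is strictly better than the previous bounds for every n ≥ 29, by about n/15. Whether TD(n) = n/2 + o(n) remains open.

The proof of Theorem 1 uses only two outside facts: the values of TD(n) for n ≤ 15, and the distance of the reverse permutation. It does not use [6] or any new computation.

Eriksson et al. create three adjacencies in two moves. We show that five can be created in three moves, unless the permutation admits a simpler reduction or has one of two arithmetic structures. Those structures are treated separately.

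The circular viewpoint, the counting of adjacencies and the use of the inverse permutation follow [3]. The map F below encodes the cycle graph of [1]. The idea of one preparatory move followed by two productive moves also comes from [1].

## 2. A minimal counterexample

Put N = n+1. Adjoin the element 0 and write the permutation clockwise on a circle, with values in ℤ_N. A move cuts the circle at three gaps and turns ABC into ACB. A *bond* is a gap at which some k is followed by k+1. Write D(N) = TD(N−1). By [3]:

| N | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 | 11 | 12 | 13 | 14 | 15 | 16 |
|---|---|---|---|---|---|---|---|---|---|---|---|---|---|---|---|---|
| D(N) | 0 | 0 | 1 | 2 | 3 | 3 | 4 | 4 | 5 | 5 | 6 | 6 | 7 | 8 | 8 | 9 |

Treating blocks as single elements gives two facts. Any rearrangement of r blocks costs at most D(r) moves. Two circular orders that share g < N consecutive pairs are at distance at most D(N−g).

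We must prove D(N) ≤ (3N−2)/5 for N ≥ 8. The table gives this for N ≤ 16, and it gives D(N) ≤ 3N/5 for N ≤ 7.

**From now on π is a counterexample with N minimal.** Then N ≥ 17, and π has no bond. By minimality:

**(E)** No sequence of t moves creates at least 5t/3 bonds if 1 ≤ t ≤ 3. If N ≥ 18, the same holds for 1 ≤ t ≤ 6.

The inverse of π is also a minimal counterexample. So is its *mirror image*, obtained by reversing the circle and negating the values.

### Edges and triangles

Picture each element as a short segment of the circle. The *edge* of k is the clockwise arc from the beginning of k (its *tail*) to the end of k−1 (its *head*). We write it as x→y, where x is the gap before k and y is the gap after k−1, and we set F(x) = y.

Thus F is a fixed-point-free permutation of the gaps, which we number clockwise by ℤ_N. The *length* of an edge is the number of elements it contains, and is at least 2. A point or an edge is *under* an edge if it lies in its interior. Mirroring exchanges heads and tails, so every statement below has a mirror version.

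In any circular permutation, call a non-bond gap p|q *good* if, reading clockwise from q, we meet p+1 no later than q−1. The move

p [q …][p+1 … q−1] ⟶ p [p+1 … q−1][q …]

then creates two bonds and destroys none.

**Lemma 3.**

(a) *There is no good gap. Equivalently, for each x, either F²x = x or the gaps x, Fx, F²x are in clockwise order.*

(b) *F(x+1) ≠ F(x)−1 for every x.*

(c) *No nonempty proper set of consecutive gaps is F-invariant.*

*Proof.* (a) follows from (E).

(b) Otherwise π has elements v+1, u+1 in positions i, i+1, and elements u, v in positions j, j+1. In the inverse, j is followed by i+1, and j+1 is followed by i. So the gap j|i+1 of the inverse is good.

(c) Suppose r consecutive gaps form an invariant set. Let k be the element before them, v the element after them, and M the set of r−1 elements in between. The map j ↦ j−1 sends M∪{v} onto M∪{k}. Hence M = {k+1,…,k+r−1} and v = k+r.

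Sorting M first sorts π in at most D(r)+D(N−r) moves. One of r and N−r is at least 9, so this is at most (3N−2)/5. ∎

We use (a) throughout, often without comment.

A *triangle* (t,a,b) is a pair of edges t→a→b on three distinct gaps. Its *corners* are the tail at t, the middle gap a, and the head at b. They divide the circle into three open *arcs*.

Each gap is bounded first by a head and then by a tail. When a gap name denotes an end of an edge or a corner, it means that head or tail. In particular, **a head precedes a tail at the same gap**. Intervals are clockwise.

Two triangles share an edge only if the middle gap of each is a gap of the other. Whenever we need two triangles to share no edge, this is how it is checked.

Every arc of a triangle is left by some edge, and entered by some edge, not belonging to the triangle. This holds because no nonempty proper set of elements is closed under k ↦ k−1 or under k ↦ k+1.

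## 3. Local rules

An edge e = x→y *covers* a triangle T if exactly two corners of T are under e. The arc I of T under e is the *covered arc*, and the remaining corner is the *outer corner*. Equivalently, e goes from one arc of T to the preceding arc. By Lemma 3(a), x and y are not gaps of T.

The basic operation rotates three arcs in place with at most two moves:

X₁X₂ I₁I₂ Y₁Y₂ ⟶ X₂I₁ Y₂X₁ I₂Y₁ ⟶ X₂X₁ I₂I₁ Y₂Y₁.  (1)

All words here are cyclic. The first move has blocks X₂I₁, I₂Y₁, Y₂X₁. The second has blocks I₁Y₂, X₁I₂, Y₁X₂. A nontrivial rotation of the edge of k creates the bond k−1|k.

**Lemma 4.** *Let e = x→y cover T, with covered arc I and outer corner τ. Put w = F⁻¹x and z = Fy. Let G be a triangle sharing no edge with T.*

**(R1)** *G does not have exactly two corners in I.*

**(R2)** *Suppose G has exactly two corners in another arc of T, and the middle gap of G is not in I. Then the end of e in that arc does not lie between those two corners.*

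**(R3)** *If τ is under w→x, then every edge leaving I ends in (y,w).*

**(R3′)** *If τ is under y→z, then every edge entering I starts in (z,x).*

**(R4)** *Suppose T = (t,a,b), I = (a,b) and Fb ≠ t. If F⁻¹t ∈ (b,y), then Fb ∈ (b,y). If Fb ∈ (y,t), then F⁻¹t ∈ [Fb,t).*

*Proof.* Apply (1) to the arcs X, I, Y of T, cutting X at x and Y at y. The cut in I is free, except that it must be nontrivial when I is an edge of T. This creates the bonds of the two edges of T. It also creates the bond of e, between Y₁ and X₂. By (E), the result has no good gap.

(R1), (R2). Let p|q be the middle gap of G. The corners of G correspond to three disjoint items: p+1, the pair pq, and q−1. If either rule fails, we can choose the free cut so that pq stays intact and the two items in a common arc are separated by that arc's cut. Then (1) reverses the cyclic order of the three items, and p|q becomes good.

(R3). The tail w lies in Y₂. Cut I at the tail of an edge f leaving I. The new gap between X₁ and I₂ has w→x as its incoming edge and f as its outgoing edge. From this gap we read I₂ I₁ Y₂ Y₁ X₂ X₁. Since the gap is not good, the head of f precedes the tail w, so it lies in (y,w). Rule (R3′) is the mirror statement.

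(R4). The new gap between Y₂ and Y₁ has incoming edge F⁻¹t→t and outgoing edge b→Fb, and it is not a bond. So the head Fb precedes the tail F⁻¹t in the order Y₁ X₂ X₁ I₂ I₁ Y₂. Both assertions follow. ∎

We mostly use (R1) and (R2) in the following form.

**Lemma 5.** *Let triangles A and B share no edge, and let their corners occur clockwise as A₁, A₂, B₁, B₂, A₃, B₃. Then no edge goes from (A₁,A₂) to (B₂,A₁), and no edge goes from (B₂,A₁) to (B₁,B₂).*

*Proof.* The interval (B₂,A₁) is the union of (B₂,B₃) and (A₃,A₁). There are four kinds of edge to exclude.

- An edge from (A₁,A₂) to (A₃,A₁) covers A and contradicts (R1).
- An edge from (A₁,A₂) to (B₂,B₃) covers B and contradicts (R2).
- An edge from (B₂,B₃) to (B₁,B₂) covers B and contradicts (R1).
- An edge from (A₃,A₁) to (B₁,B₂) covers A and contradicts (R2). ∎

We say that such an edge *violates* **[A₁ A₂ | B₁ B₂ | A₃ B₃]**. The subscripts record position only; any corner may be the middle one.

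**Lemma 6.** *F has no cycle of length 2 or 3.*

*Proof.* The two edges of a 2-cycle partition the circle, and some edge α→β goes from one part to the other.

- If Fβ = α, the four gaps cut out four blocks. Reversing their cyclic order creates four bonds in D(4) = 2 moves, contrary to (E).
- Otherwise an edge of the 2-cycle covers (α,β,Fβ). Then (R3) applies with (y,w) empty. This is impossible, since some edge leaves the covered arc.

The edges of a 3-cycle partition the circle into three arcs, and (1) with any nontrivial cuts creates three bonds. An edge going from an arc to the preceding arc would give a fourth bond, so there is no such edge. Take an edge α→β going from an arc to the next one.

- If Fβ is in the arc of β, cut between β and Fβ. The gap β becomes good, contrary to (E).
- Otherwise Fβ is in the third arc, and the six gaps alternate. Reversing the cyclic order of the six blocks creates five bonds in D(6) = 3 moves, contrary to (E). ∎

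So any two consecutive edges form a triangle.

## 4. Nests

A *nest* is a pair of triangles E = (w,x,y) and T = (t,a,b) on six distinct gaps, in the clockwise order w, t, x, a, b, y. We write

U = (w,x), R = (x,a), I = (a,b), S = (b,y), V = (y,w),

s = F⁻¹t, b′ = Fb, z = Fy.

The nest is *loose* if there is a gap strictly between b and y. **In this section inequalities are read clockwise from a**, so a < b < y < w < t < x.

An *exit* is a gap c ∈ I with Fc ∉ I. Exits exist. For an exit c, let E_c = (w_c, c, y_c) be the triangle with middle gap c.

**Lemma 7.** *In a nest, the following hold for every exit c.*

**(N1)** *y_c ∈ V.*

**(N2)** *Every edge ending in V starts in (a,w).*

**(N3)** *w_c ∈ (w,a). Every edge entering I ends at an exit.*

**(N4)** *y_c < z.*

**(N5)** *No triangle sharing no edge with T has corners p < p′ < t < p″ with p ∈ S. If b′ ∈ (y,x), the same holds with (a,b,b′) and b′ in place of T and t.*

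*Proof.* (N1) is (R3). (N2) is Lemma 5 for [a b | y w | t x].

(N3). By (R1), an edge entering I ends at an exit, and w_c ∉ I. Lemma 3(a) gives w_c > y_c. If w_c ∈ V, then w_c→c covers E and its head separates a from b, contrary to (R2).

(N4). This is clear if z > t. Otherwise apply Lemma 5 to [a b | y z | t x].

(N5). Let τ be t or b′, and consider [a b | p p′ | τ p″]. The edge c→y_c forces y_c ≤ p′. Then y ∈ (p,p′), so x→y is a violation. ∎

**Lemma 8.** *In a nest, if an edge α→d has α ∈ (t,a) and d ∈ S, then s ∈ (b,d).*

*Proof.* Fix an exit c and put γ = Fd. By (N5), t < γ < α. Lemma 5 for [γ α | a b | d t], applied to the edge x→y, shows that

x ∉ (γ,α).  (2)

The edge α→d covers T, and t is under d→γ. So (R3′) gives w_c ∈ (γ,α). In particular, w_c > t.

Suppose s ∉ (b,d). Since s ∉ I by (N1), we have d < s < t. If s > w, then d→γ violates [c y_c | s t | w_c a]. So s < w, and w→x leaves (s,t).

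Now d→γ covers (s,t,a) with covered arc (s,t), and the outer corner a is under α→d. By (R3), x ∈ (γ,α). This contradicts (2). ∎

The next lemma is the core of the proof.

**Lemma 9.** *In a loose nest, b′ < y_c for every exit c. Hence (E_c, (a,b,b′)) is again a nest.*

*Proof.* Suppose b′ > y_c for some exit c. Then b′ lies in V, U or R.

By (R4), s ∉ S. Put b″ = Fb′. The mirror of (R4), applied to x→y and (a,b,b′), gives

b″ ∉ R whenever b′ ∈ V∪U,  (3)

because t ∉ R.

Call an edge α→d with d ∈ S and α ∉ S an *entry*. For an entry, write β = F⁻¹α and γ = Fd. Both lie in (d,α). Entries exist by Lemma 3(c). By (N1) and Lemma 8, every entry satisfies y < α < t, so α ∈ V or α ∈ U.

**Step 1. Every entry has α < b′.**

Suppose b′ ≤ α. By (N5), γ > b′. The gaps α, a, b, d, b′, γ are then in clockwise order, so (α,d,γ) and (a,b,b′) form a mirrored nest. The edge x→y goes from (α,a) to (b,b′). The mirror of Lemma 8 gives b″ ∈ (x,a), contrary to (3).

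**Step 2. Let (h,h′,h″) be a triangle with h, h′ ∈ S and h″ ∉ S. Then h″ < z, and some entry starts in U.**

We have h < h′. By (N3) and (N5), y < h″ ≤ t. If z < h″, then by (N4) the edge c→y_c violates [h h′ | y z | h″ x]. So h″ < z.

By (R3′) for x→y, an edge entering (h,h′) starts in (z,x). It is therefore an entry with α > h″. If α ∈ V, it violates [w x | h h′ | y h″]. So α ∈ U.

**Step 3. Suppose all entries start in V. Then for each entry, y < γ and all edges entering U start in (γ,α).**

If γ ∈ S, follow the cycle forward until it leaves S. Step 2 then gives an entry starting in U, a contradiction. So y < γ.

The entry covers E with covered arc U, and the outer corner y is under d→γ. Apply (R3′).

**Step 4. The case b′ ∈ V is impossible.**

By Step 1 all entries start in V. Take one. It covers E with covered arc U, so (R1) applied to (s,t,a) gives s ∉ U. By Step 3, s < α < b′. This contradicts (R4).

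**Step 5. The case b′ ∈ R is impossible.**

First, w_c ≥ b′. Otherwise b→b′ covers E_c, with the outer corner c under a→b. By (R3), all edges leaving (y_c,w_c) then end in (b′,a). But one of w→x and x→y leaves this arc, and neither ends in (b′,a).

Next, s < y_c, since otherwise b→b′ violates [c y_c | s t | w_c a]. Also b→b′ covers (s,t,a), so (R1) applies to the arc (s,t).

Suppose an entry has α > y_c. It covers E_c with covered arc (w_c,c).

- If β < y_c, then (R3) forces a→b to end in (d,β), which is false.
- If β ≥ y_c, then (β,α,d) has exactly two corners in (s,t), contrary to (R1).

So every entry has α < y_c < z, and Step 3 applies. Fix an entry. The edge y→z does not start in (γ,α), so it does not enter U. Thus z < w.

The entry covers (x,y,z) with covered arc (z,x). Put u = F⁻¹w. By (R1) applied to (u,w,x), we get z ≤ u < w. Then (u,w,x) has exactly two corners in (s,t), again contrary to (R1).

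**Step 6. The case b′ ∈ U is impossible.**

Now b→b′ covers E, so (R1) applies to the arc V. By (3), either b″ ∈ I or b′ < b″ < x.

(i) *Every entry starts in U.* An entry starting in V covers E with covered arc U. If β < y, then (R3) forces t→a to end in (d,β), which is false. If β ≥ y, then (β,α,d) has exactly two corners in V, contrary to (R1).

(ii) *We may choose the exit c so that w_c ≥ b′.* If b″ ∈ I, take c = b″. If b′ < b″ < x, every exit works, since otherwise w→x violates [y_c w_c | b′ b″ | c b].

(iii) *Every edge from S to V ends before z.* By Step 2 and (N4), it suffices to show that γ < y_c for every entry.

By Step 1, (i) and (ii), an entry covers E_c with covered arc (w_c,c). By (R1), t is outside this arc, so t→a enters it. If γ > y_c, then (R3′) gives t ∈ (γ,α), contrary to α < t.

(iv) *z ∉ V.* Suppose z ∈ V. Applying (R1) to V gives Fz ∈ V and Fy_c ∉ V. Hence (c, y_c, Fy_c) and (y, z, Fz) form a nest.

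Let c′ ∈ (z,Fz) be an exit of this new nest. By (N1) for that nest, Fc′ ∉ V. So F⁻¹c′ ∉ V by (R1). By (N2) and (N4) for the original nest, F⁻¹c′ ∈ S. This contradicts (iii).

(v) *u = F⁻¹w lies in I.* If u ∈ V, follow the cycle backward until it leaves V. By (iv) it does not leave through y. So we find a triangle with exactly two corners in V and no edge in common with E, contrary to (R1). Also u ∉ S, by (N5) applied to (u,w,x) and b′. So u ∈ I by (N2).

(vi) Take an entry. It covers (u,w,x) with covered arc (x,u). If β < w, then (R3) forces a→b to end in (d,β), which is false. So w < β < α < b′.

- If b″ ∈ I, then w_c = b′, and w→x violates [β α | b′ c | d y_c].
- If b′ < b″ < x, then w→x covers (b,b′,b″), with the outer corner b under x→y. By (R3′), some edge goes from V to (b′,b″). It violates [y w | β α | x d].

All cases are contradictory. ∎

## 5. The structure of F

Call an edge *minimal* if no edge lies under it.

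**Lemma 10.** *A non-minimal edge e covers a triangle (p,q,τ) whose first edge p→q lies under e. In particular, by (R1), the edge a→b of a nest is minimal.*

*Proof.* Suppose not. Then every edge under e belongs to a cycle of F lying entirely under e. Call the gaps of these cycles *inner*. For every other gap c under e, neither Fc nor F⁻¹c is under e.

A maximal run of consecutive inner gaps is not invariant, by Lemma 3(c). So some inner cycle K has gaps on both sides of a non-inner gap c under e.

The cycle K cannot alternate between the two sides. If it did, then by Lemma 3(a), F² would move each of its gaps on the first side strictly counterclockwise within that side, which is impossible.

So K has two consecutive gaps on one side. After mirroring if necessary, a triangle (t,a,b) of K forms a nest with (F⁻¹c, c, Fc).

This nest is loose, since the head gap of e lies in S. Its arc V lies outside e, so its exits are non-inner. Lemma 9 gives a new nest of the same kind, with (a,b,Fb) in place of (t,a,b). Repeating, K moves clockwise forever while staying under e, which is absurd. ∎

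**Lemma 11.** *If there is a loose nest, then N = 2m, and on one of the two sets of alternate gaps F is a rotation by λ ≥ 2 steps.*

*Proof.* By Lemma 10, every gap of I is an exit. Apply Lemma 9 with c = b−1. The new nest (E_c, (a,b,b′)) is loose by Lemma 3(b).

Let a₀, a₁, … be the cycle of a. By induction, each edge aᵢ→aᵢ₊₁ is the arc I of a loose nest. So it is minimal, and every gap c under it gives a nest (E_c, (aᵢ,aᵢ₊₁,aᵢ₊₂)). Write V_c for the arc V of that nest.

The edge starting at such a gap c is not minimal, so c is none of the aⱼ. Hence the edges aᵢ→aᵢ₊₁ partition the circle.

Suppose two gaps c, c̃ lie under aᵢ→aᵢ₊₁, and let c′ lie under aᵢ₊₁→aᵢ₊₂. By (N1), Fc′ lies in both V_c and V_c̃. These two arcs avoid [aᵢ,aᵢ₊₂] and overlap, so one contains the starting point of the other. Say Fc̃ ∈ V_c. This contradicts (N2).

So the aᵢ are exactly every second gap. For each remaining gap c, (N1) gives F(c+2) ∈ V_c. The edges starting at these gaps have even length, so the edge from c+2 is at least as long as the edge from c. Going round the circle, all these lengths are equal, and they are at least 4. ∎

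**Lemma 12.** *If neither π nor its mirror image has a loose nest, then F is a rotation of all N gaps.*

*Proof.* If every edge is minimal, then the edge from x+1 is at least as long as the edge from x, for every x. So all lengths are equal, as required.

Otherwise, since a shortest edge is minimal, there is a k such that the edge of k+1 is minimal and the edge e = x→y of k is not. Put a = x+1, so that the edge of k+1 is t→a for some t. Put w = F⁻¹x, z = Fy and b = Fa.

By minimality of t→a, the gap t lies in (w,x). If b were under e, we would have a nest, loose by Lemma 3(b). Hence b ∈ (y,t).

Take (p,q,τ) from Lemma 10. Then p and q lie in (a,y). There are three possibilities for τ.

*Case τ ∈ (b,t].* The edge e violates [t a | p q | b τ].

*Case τ ∈ (t,x).* Rule (R3) applies to both e and a→b. An edge leaving (p,q) therefore ends in both (y,w) and (b,t). Hence b ∈ (y,w), and a→b violates [p q | y w | τ x].

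*Case τ ∈ (y,b).* If τ ∈ (y,z), then (x,y,z) and (p,q,τ) form a mirrored nest, which is loose because a ∈ (x,p). Otherwise (t,a,b) and (x,y,z) form a nest, which is loose because τ ∈ (z,b).

Each case is a contradiction. ∎

## 6. Rotations

**Lemma 13.** *Let N ≥ 18, m ≥ 11 and m ≠ 12. There is no F-invariant set of m gaps, numbered clockwise by ℤ_m, on which F(i) = i+λ with 2 ≤ λ < m.*

*Proof.* We use the following criterion. Choose r gaps, and some edges with both ends among them. Let ν(p) be the next chosen gap clockwise after p. For each chosen edge p→q, put σ(q) = ν(p).

Name each of the r blocks by the gap at which it ends. The bond of p→q appears when block q is followed by block σ(q). So if the partial map σ has no cycle, or is a single r-cycle, all the chosen bonds can be created in D(r) moves.

Since D(11) = D(12) = 6, ten edges on 11 or 12 gaps with σ acyclic contradict (E).

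Suppose the invariant set exists. Put θ = λ/m and xⱼ = jλ. By Lemmas 3(a) and 6, θ < 1/2 and θ ≠ 1/3.

**(A) θ ∈ {1/4, 1/5, 2/5, 2/9}.** For the first three values, choose the cycles of 0 and of 1. On the 8, 10 and 10 chosen gaps respectively, F is a rotation by 2, 2 and 4 steps. For θ = 2/9, choose the cycle of 0, on which F is a rotation of 9 gaps by 2 steps.

In each case σ is a single cycle. We obtain 8 bonds in 4 moves, 10 bonds in 5 moves, or 9 bonds in 5 moves, contrary to (E).

**(B) θ ∉ (1/5, 1/4), and jλ ≢ 0, ±1 (mod m) for 1 ≤ j ≤ 5.** Choose the two paths through xⱼ and through xⱼ+1, for 0 ≤ j ≤ 5. They have ten edges on twelve distinct gaps.

For 2 ≤ j ≤ 5, σ² sends xⱼ to the clockwise successor of xⱼ₋₂ among x₀,…,x₅. It is undefined at x₀ and x₁. The table lists indices j and shows that there is no cycle.

| θ | clockwise order | chains of σ² |
|---|---|---|
| (0, 1/5) | 0 1 2 3 4 5 | 5,4,3,2,1 |
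| (1/4, 1/3) | 0 4 1 5 2 3 | 2,4,3,5,0 |
| (1/3, 2/5) | 0 3 1 4 2 5 | 2,3,4,5,1 |
| (2/5, 1/2) | 0 5 3 1 4 2 | 2,5,1 and 3,4,0 |

**(C) θ lies in one of the eight intervals below.** Choose the path x₀→…→x₁₀. None of these intervals contains a fraction with denominator at most 10, so the clockwise order of the eleven gaps is constant on each.

On (1/6, 1/5), (1/4, 2/7), (1/3, 3/8) and (4/9, 1/2), the map ν adds 6, 4, 3 and 9 respectively to the index, modulo 11. So σ is an 11-cycle with one arrow removed. The other four intervals are as follows.

| θ | clockwise order | chain of σ |
|---|---|---|
| (1/5, 2/9) | 0 5 10 1 6 2 7 3 8 4 9 | 1,5,9,4,8,3,7,2,6,10,0 |
| (2/9, 1/4) | 0 9 5 1 10 6 2 7 3 8 4 | 6,1,9,4,8,3,7,2,10,5,0 |
| (3/10, 1/3) | 0 10 7 4 1 8 5 2 9 6 3 | 7,3,9,5,1,10,6,2,8,4,0 |
| (3/8, 2/5) | 0 8 3 6 1 9 4 7 2 10 5 | 5,7,1,8,2,9,3,10,4,6,0 |

**(D) 5λ = 2m+1.** Then m ≥ 17 and xⱼ₊₅ = xⱼ+1. Choose the paths x₀→…→x₅ and x₉→…→x₁₄. The clockwise order of the indices is

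0, 5, 10, 3, 13, 1, 11, 4, 9, 14, 2, 12.

The chains of σ are 10,14,1,5,9 and 2,11,3,12,4,13,0.

**These cases are exhaustive.** If θ ∈ (1/5, 1/4), or if jλ ≡ 0 for some j ≤ 5, then (A) or (C) applies. Otherwise, outside (B) and (D), θ is one of
$$\frac12-\frac1{2m},\qquad \frac13\pm\frac1{3m},\qquad \frac14\pm\frac1{4m},\qquad \frac15\pm\frac1{5m},\qquad \frac25-\frac1{5m}.$$
For m ≥ 11, each of these lies in an interval of (C). ∎

## 7. Proof of Theorem 1

Suppose π or its mirror image has a loose nest. Then N = 2m by Lemma 11, and Lemma 13 leaves only N = 18, 20 and 24.

In a nest, x→y covers T, so (1) creates three bonds in two moves. Hence π can be sorted in 2+D(N−3) moves. By minimality this is at most 10, 11 and 14 respectively. None of these exceeds (3N−2)/5, a contradiction.

So F is a rotation by Lemma 12, and Lemma 13 forces N = 17.

Then k−1 always lies L places after k, for a fixed L. The element in position i is −Δi, where ΔL ≡ 1 (mod 17). Passing to the inverse exchanges L and Δ.

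Lemma 3(a), for π and for its inverse, gives L, Δ ≤ 7. So {L,Δ} is {1}, {3,6} or {5,7}, and we may assume Δ ∈ {1,6,7}.

If Δ = 1, then π is the reverse permutation, which is sorted in 9 moves [5]. In the other two cases we make one move on π and two moves on the identity, so that the results share five consecutive pairs. Brackets mark the blocks to be exchanged.

**Δ = 6.** The move on π is

0 11 5 [16] [10 4 15] 9 3 14 8 2 13 7 1 12 6.

In the identity, exchange [6 7 8 9] with [10 11 12], and then make the move

0 [1 2 3 4 5 10] [11 12 6 7] 8 9 13 14 15 16.

The results share the pairs (0,11), (5,10), (15,16), (7,1) and (12,6).

**Δ = 7.** The move on π is

[0 10 3] [13 6 16] 9 2 12 5 15 8 1 11 4 14 7.

In the identity, exchange [8 9 10 11 12] with [13 14 15], and then make the move

0 [1 2 3] [4 5 6 7 13 14 15 8] 9 10 11 12 16.

The results share the pairs (16,0), (3,9), (15,8), (8,1) and (7,13).

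In both cases π is sorted in at most 3+D(12) = 9 moves. Since 9 ≤ (3·17−2)/5, no counterexample exists. ∎
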